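\documentclass{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Avg}{Avg}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The average size of the $2$-Selmer group of a Prym surface}
\author{Claude}
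\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2021, J.~Laga studied the Prym surfaces of the bielliptic plane quartics
\[
  y^4 + b_2xy^2 + b_6y^2 = x^3 + b_8x + b_{12},
\]
a family of abelian surfaces over $\QQ$ carrying a polarization of type $(1,2)$. He proved that their $2$-Selmer groups have average size at most $5$ and predicted that equality holds. We prove the equality. We also show that the moments of every order less than $17/16$ are bounded, and that a positive proportion of these surfaces have an element of order $2$ in their Tate--Shafarevich group. The main point is that the $2$-torsion of such a surface is governed by two cubic polynomials whose difference is a square, a relation too loose to allow both of them to have large Selmer groups very often.
\end{abstract}

\section{Introduction}

Since the work of Bhargava and Shankar \cite{BS}, the standard way to average a Selmer group has been to count the integral orbits of a representation and then sieve out those that are not locally soluble. Stopping the sieve after finitely many primes gives an upper bound. A lower bound needs a \emph{uniformity estimate}, saying that few orbits have discriminant divisible by the square of a large prime.

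We consider a family for which the first step was carried out by Laga \cite{Laga}. Let $\cE$ be the set of $b = (b_2,b_6,b_8,b_{12}) \in \ZZ^4$ for which the projective plane quartic
\begin{equation}\label{eq:curve}
  C_b : \quad y^4 + b_2xy^2 + b_6y^2 = x^3 + b_8x + b_{12}
\end{equation}
is smooth, ordered by the height $\Ht(b) = \max_i |b_i|^{1/i}$. The quotient of $C_b$ by $y \mapsto -y$ is an elliptic curve. The kernel of the norm map from the Jacobian of $C_b$ to this curve is an abelian surface $P_b$, the \emph{Prym surface}. The theta divisor induces a polarization $\rho : P_b \to P_b^\vee$ of type $(1,2)$, and there is an isogeny $\hat\rho : P_b^\vee \to P_b$ with $\hat\rho\rho = 2$. Laga proved \cite[Theorems 1.1 and 1.2 and \S8]{Laga} that
\begin{equation}\label{eq:Laga}
  \Avg \#\Sel_\rho P_b = \Avg \#\Sel_{\hat\rho} P_b^\vee = 3
  \qquad\text{and}\qquad
  \overline{\Avg}\, \#\Sel_2 P_b \leq 5,
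\end{equation}
the bar denoting an upper limit. He expected the last average to exist and to equal $5$, but the necessary uniformity estimate was missing. We supply it.

\begin{thm}\label{thm:main}
As $b$ ranges over $\cE$, ordered by height, the average size of $\Sel_2 P_b$ exists and equals $5$.
\end{thm}

The method also reaches beyond the first moment.

\begin{thm}\label{thm:moments}
For every real number $s$ with $0 < s < 17/16$, the averages of
\[
  (\#\Sel_2 P_b)^s \quad\text{and}\quad (\#\Sel_\rho P_b \cdot \#\Sel_{\hat\rho} P_b^\vee)^s
\]
are bounded.
\end{thm}

Thus no set of density zero affects the averages in \eqref{eq:Laga}. This allows us to turn statements about averages into statements about proportions, such as the following.

\begin{thm}\label{thm:Sha}
The set of $b \in \cE$ for which the Tate--Shafarevich group $\Sha(P_b)$ has an element of order $2$ has positive lower density.
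\end{thm}

Several routes to uniformity estimates are known. Bhargava and Shankar \cite{BS} embed their representation in a prehomogeneous one. Bhargava \cite{GeoSieve} uses the group action to trade a condition modulo $p^2$ for a condition modulo $p$. Bhargava, Shankar, and Wang \cite{BSW} count in the cusp, which controls the invariants of the orbits but not the number of orbits lying over them. These methods are reviewed in \cite[\S4.2]{BSW2}, where the estimate is isolated as an axiom of the general theory. For recent work on isogeny Selmer groups in related families, see Oller \cite{Oller}.

Our route is different. The $2$-torsion of $P_b$ is built from the $2$-torsion of two elliptic curves, $y^2 = f_b(x)$ and $y^2 = \hat f_b(x)$, where
\begin{equation}\label{eq:two cubics}
  f_b(x) = x^3 + 16b_8x + 64b_{12} \quad\text{and}\quad \hat f_b(x) = f_b(x) + (b_2x + 4b_6)^2.
\end{equation}
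Hence $\#\Sel_2 P_b$ is, roughly, at most the product of the sizes of their $2$-Selmer groups. Bhargava, Shankar, and Swaminathan \cite{BSS} have bounded the second moment of each factor. The Cauchy--Schwarz inequality then bounds the average of the product, but with nothing to spare: it leaves open the possibility that a sparse set of $b$, on which both factors are huge, carries part of the average. We rule this out using the square in \eqref{eq:two cubics}. Averaging a function over translates by squares of linear polynomials improves its integrability, and any improvement suffices.

\begin{examp}
For $b = (0,2,-1,0)$, the curve is $y^4 + 2y^2 = x^3 - x$. After rescaling $x$, the two cubics are $x^3 - x$ and $x^3 - x + 1$. The first splits completely, while the second defines the cubic field of discriminant $-23$. So the two halves of $P_b[2]$ can be quite unrelated.
\end{examp}

\subsection{Outline of the proof}
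There are four steps in the proof of Theorem \ref{thm:main}.
\begin{enumerate}
  \item Bound the Selmer groups of $P_b$ by those of the two cubics (Section \ref{sec:cubics}).
  \item Show that no sparse set of cubics contributes to the average of this bound (Section \ref{sec:squares}). This yields Theorem \ref{thm:moments}.
  \item Deduce the uniformity estimate for Laga's representation (Section \ref{sec:orbits}).
  \item Run the sieve over all primes (Section \ref{sec:finish}).
\end{enumerate}
Theorem \ref{thm:Sha} is proved in Section \ref{sec:Sha}.

\section{Basic notions}\label{sec:basic}

Put $\cE_X = \{b \in \cE : \Ht(b) < X\}$, and write $\lambda \cdot b = (\lambda^i b_i)_i$. For $\lambda \in \QQ^\times$, the surfaces $P_b$ and $P_{\lambda\cdot b}$ are isomorphic. Set
\[
  \Delta(b) = \disc f_b \cdot \disc \hat f_b.
\]
The two factors are absolutely irreducible polynomials in $b$, and they are not proportional. The curve $C_b$ is smooth exactly when $\Delta(b) \neq 0$, so $\#\cE_X \sim 16X^{28}$.

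By a \emph{cubic} we mean a monic cubic polynomial $f \in \ZZ[x]$. If $\disc f \neq 0$, let $E_f$ be the elliptic curve $y^2 = f(x)$ and put
\[
  F(f) = \#\Sel_2 E_f.
\]
Otherwise put $F(f) = 0$. The function $F$ is unchanged by the translations $x \mapsto x + t$, $t \in \ZZ$. Let
\[
  \cC_X = \{x^3 + c_1x^2 + c_2x + c_3 \in \ZZ[x] : |c_i| \leq (6X^4)^i\},
\]
a set of $\asymp X^{24}$ cubics.

\begin{lem}\label{lem:second moment}
We have $\sum_{f \in \cC_X} F(f)^2 \ll X^{24}$.
\end{lem}
\begin{proof}
The main theorem of \cite{BSS} states that $(\#\Sel_2 E)^2$ has average at most $15$ over the elliptic curves $y^2 = x^3 + Ax + B$, ordered by $\max(4|A|^3, 27B^2)$. Here $A, B \in \ZZ$, and no prime satisfies both $p^4 \mid A$ and $p^6 \mid B$. Summing over the rescalings $(d^4A, d^6B)$, we find that the total over all nonsingular pairs with $A \ll X^8$ and $B \ll X^{12}$ is $\ll \sum_d X^{20}d^{-10} \ll X^{20}$. Now $E_f$ has such a model with
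\[
  A = 81c_2 - 27c_1^2, \qquad B = 729c_3 - 243c_1c_2 + 54c_1^3,
\]
and $f$ is determined by $A$, $B$, and one of $O(X^4)$ values of $c_1$.
\end{proof}

We will use two standard facts from sieve theory. The first is the \emph{geometric sieve} (\cite{Ekedahl}; \cite[Theorem 3.3]{GeoSieve}). If $Y \subset \mathbb{A}^n_\ZZ$ is closed, $Y_\QQ$ has codimension at least $2$, and $\Omega \subset \RR^n$ is bounded, then
\begin{equation}\label{eq:Ekedahl}
  \#\{v \in \ZZ^n \cap X\Omega : v \bmod p \in Y(\FF_p) \text{ for some prime } p > M\} \ll \frac{X^n}{M} + X^{n-1}.
\end{equation}
The second is that a squarefree polynomial over $\ZZ$ vanishes modulo $p^2$ on a proportion $O(p^{-2})$ of the residue classes. Indeed, its singular locus has codimension at least $2$, and only one in $p$ of the lifts of a smooth zero modulo $p$ is a zero modulo $p^2$.

\section{Prym surfaces and pairs of cubics}\label{sec:cubics}

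Write \eqref{eq:curve} as $y^4 + \ell y^2 = g$, where $\ell = b_2x + b_6$ and $g = x^3 + b_8x + b_{12}$, and put $h = g + \ell^2/4$. Then $f_b(x) = 64g(x/4)$ and $\hat f_b(x) = 64h(x/4)$. Since the equation can be written $(y^2 + \ell/2)^2 = h$, the elliptic quotient of $C_b$ is $E_{\hat f_b}$. The quotient map is ramified at four points: the point at infinity and the three points with $y = g(x) = 0$.

By Mumford's description of the $2$-torsion of a Prym variety (\cite[\S3]{Mumford}; see also \cite[\S3]{Laga}), $P_b[\rho]$ is the pullback of $E_{\hat f_b}[2]$, and $P_b[2]/P_b[\rho]$ is the group of even sets of ramification points modulo complementation. Galois permutes the three nonzero elements of the latter group as it permutes the roots of $g$. We thus have an exact sequence
\begin{equation}\label{eq:torsion}
  0 \to P_b[\rho] \to P_b[2] \xrightarrow{\ \rho\ } P_b^\vee[\hat\rho] \to 0,
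  \qquad P_b[\rho] \cong E_{\hat f_b}[2], \quad P_b^\vee[\hat\rho] \cong E_{f_b}[2].
\end{equation}
It gives an exact sequence
\begin{equation}\label{eq:Selmer seq}
  E_{f_b}[2](\QQ) \to \Sel_\rho P_b \to \Sel_2 P_b \to \Sel_{\hat\rho} P_b^\vee.
\end{equation}

\begin{lem}\label{lem:unramified}
Let $b \in \cE$, and let $p \geq 5$ be a prime with $p^2 \nmid \Delta(b)$. In each of the four groups $\Sel_\rho P_b$, $\Sel_{\hat\rho}P_b^\vee$, $\Sel_2 E_{f_b}$, $\Sel_2 E_{\hat f_b}$, the local condition at $p$ is that of being unramified.
\end{lem}
\begin{proof}
We first show that the geometric component groups at $p$ of the four N\'eron models have odd order. The elliptic curves have type $\mathrm{I}_0$ or $\mathrm{I}_1$. If $p \nmid \Delta(b)$, the surfaces have good reduction.

Otherwise exactly one of $g$ and $h$ has a repeated root $x_0$ modulo $p$. It is a double root, and $\ell(x_0) \neq 0$, since otherwise $x_0$ would be a repeated root of both. The reduction of $C_b$ is geometrically irreducible, because it meets the line at infinity in a single smooth point. If $x_0$ is a root of $g$, the reduction has one node, at $(x_0,0)$, and $E_{\hat f_b}$ has good reduction. If $x_0$ is a root of $h$, the reduction has two nodes, at $(x_0, \pm\sqrt{-\ell(x_0)/2})$, and $E_{\hat f_b}$ has multiplicative reduction. The Jacobian of $C_b$ is isogenous to $P_b \times E_{\hat f_b}$, so in both cases $P_b$ and $P_b^\vee$ are semistable of toric rank $1$.

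Let $A$ be either surface and $\Phi$ its component group. The identity component of the special fiber is $2$-divisible and has $8$ points of order dividing $2$. Hence the inertia invariants of $A[2]$ have order $8 \cdot \#\Phi[2]$. But $P_b[2]$ is ramified by \eqref{eq:torsion}, since one of the cubics has discriminant of odd valuation, and so is its dual $P_b^\vee[2]$. Therefore $\Phi[2] = 0$.

Now let $\phi : A \to A'$ be one of the four isogenies. The group $A'(\QQ_p^\ur)$ is $2$-divisible and $\phi$ divides $2$, so the Kummer image of $A'(\QQ_p)$ consists of unramified classes. Conversely, an unramified class maps into $H^1(\QQ_p^\ur/\QQ_p, A) \cong H^1(\FF_p, \Phi_A)$ \cite[Proposition I.3.8]{Milne}. This group has odd order, so the class lies in the Kummer image.
\end{proof}

Let $S(b)$ consist of $\infty$, $2$, $3$, and the primes whose square divides $\Delta(b)$. For a Galois module $A$, let $H^1_S(A) \subseteq H^1(\QQ,A)$ be the group of classes unramified outside $S$.

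\begin{prop}\label{prop:product}
Let $b \in \cE$.
\begin{enumerate}[$(a)$]
  \item We have
  \[
    \#\Sel_2 P_b \leq \#\Sel_\rho P_b \cdot \#\Sel_{\hat\rho}P_b^\vee \leq 64^{\#S(b)} F(f_b)F(\hat f_b).
  \]
  \item If $S$ is a finite set of places containing $\infty$ and the primes dividing $6\Delta(b)$, then
  \[
    \#H^1_S(P_b[2]) \leq 64^{\#S} F(f_b)F(\hat f_b).
  \]
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be $f_b$ or $\hat f_b$, and let $S \supseteq S(b)$ be finite. By Lemma \ref{lem:unramified}, $\Sel_2 E_f$ is the kernel of
\[
  H^1_S(E_f[2]) \to \bigoplus_{p \in S} H^1(\QQ_p, E_f)[2].
\]
Each summand is dual to $E_f(\QQ_p)/2E_f(\QQ_p)$ and so has order at most $8$. Thus $\#H^1_S(E_f[2]) \leq 8^{\#S}F(f)$. Part $(a)$ now follows from \eqref{eq:Selmer seq} and Lemma \ref{lem:unramified}. For $(b)$, take the cohomology of \eqref{eq:torsion} over the maximal extension of $\QQ$ unramified outside $S$.
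\end{proof}

\section{Cubics that differ by a square}\label{sec:squares}

The goal of this section is the following theorem, on which everything else rests.

\begin{thm}\label{thm:sparse}
Let $X \geq 2$, and let $Z$ be a set of cubics, stable under integer translations of $x$, with $\#(Z \cap \cC_X) \leq \delta X^{24}$. Then
\[
  \sum_{\substack{b \in \cE_X \\ f_b \in Z \text{ or } \hat f_b \in Z}} F(f_b)F(\hat f_b) \ll \delta^{1/16}X^{28},
\]
with an absolute implied constant.
\end{thm}

We need an inequality of the kind that harmonic analysts call \emph{$\ell^p$-improving}. Deducing such inequalities from mean values of exponential sums is a known technique; see \cite{HKLMY} for averages along polynomial curves. Let $\Lambda \cong \ZZ^3$ be the group of integer polynomials of degree at most $2$.

\begin{lem}\label{lem:improving}
Let $1 \leq A \leq B \leq A^5$, and let $L$ be the set of polynomials $\alpha x + \beta \in \ZZ[x]$ with $|\alpha| \leq A$ and $|\beta| \leq B$. For finitely supported functions $u, u' : \Lambda \to \RR_{\geq 0}$ and either choice of sign,
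\[
  \sum_{q \in \Lambda}\sum_{\ell \in L} u(q)\,u'(q \pm \ell^2) \ll AB \left(\frac{\#\supp u}{(AB)^3}\right)^{1/16} \|u\|_2\|u'\|_2.
\]
\end{lem}
\begin{proof}
Let $r(q)$ be the number of ways to write $q = \ell_1^2 + \cdots + \ell_8^2$ with $\ell_i \in L$. We claim that
\begin{equation}\label{eq:eight squares}
  r(q) \ll (AB)^5.
\end{equation}
We may assume that $q \neq 0$ and $r(q) > 0$. View $q$ as a positive semidefinite binary quadratic form; its determinant is at most $64A^2B^2$.

Suppose that $q$ is definite. By Siegel's formula, the number of representations of a positive definite form $q$ of rank $n$ by a fixed positive definite form of rank $m \geq 2n + 3$ is $O((\det q)^{(m-n-1)/2})$, the product of the local densities being bounded in this range \cite[\S\S5.6, 6.8]{Kitaoka}. Taking $m = 8$ and $n = 2$ gives \eqref{eq:eight squares}.

If instead $q$ has rank $1$, then $q = k\ell_0^2$ with $\ell_0$ primitive and $k \leq 8B^2$, and every $\ell_i$ is an integer multiple of $\ell_0$. Jacobi's eight-square formula gives $r(q) \ll k^3 \ll B^6 \leq (AB)^5$. This proves the claim.

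For $\theta$ in the torus dual to $\Lambda$, put $T(\theta) = \sum_{\ell \in L}\theta(\ell^2)$. By Parseval's identity,
\[
  \|T\|_{16}^{16} = \sum_q r(q)^2 \leq (\#L)^8 \max_q r(q) \ll (AB)^{13}.
\]
By Fourier inversion and H\"older's inequality, the sum in the lemma is at most
\[
  \|T\|_{16}\,\|\widehat{u}\|_{16/7}\,\|\widehat{u'}\|_2.
\]
The last factor is $\|u'\|_2$. For the middle one, the Hausdorff--Young and H\"older inequalities give
\[
  \|\widehat{u}\|_{16/7} \leq \|u\|_{16/9} \leq (\#\supp u)^{1/16}\|u\|_2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
To $b \in \cE_X$ and an integer $t$ with $|t| \leq X^4$, attach the pair
\[
  f(x) = f_b(x + t), \qquad \ell(x) = b_2(x + t) + 4b_6.
\]
The pair determines $t$, since $3t$ is the coefficient of $x^2$ in $f$, and it then determines $b$. Both $f$ and $f + \ell^2 = \hat f_b(x+t)$ lie in $\cC_X$, and $\ell$ lies in the set $L$ of Lemma \ref{lem:improving} with $A = X^2$ and $B = 5X^6$. So the sum in the theorem is
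\[
  \ll X^{-4} \sum_{\pm}\ \sum_{f \in Z \cap \cC_X}\ \sum_{\substack{\ell \in L \\ f \pm \ell^2 \in \cC_X}} F(f)F(f \pm \ell^2).
\]
Identify cubics with elements of $\Lambda$ by subtracting $x^3$, and let $u$ and $u'$ be the restrictions of $F$ to $Z \cap \cC_X$ and to $\cC_X$. By Lemma \ref{lem:second moment}, both have $\ell^2$-norm $O(X^{12})$. Lemma \ref{lem:improving} now bounds the expression by $O(X^{-4} \cdot X^8 \cdot \delta^{1/16} \cdot X^{24})$.
\end{proof}

We apply Theorem \ref{thm:sparse} twice, beginning with the set where $F$ is large.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Write $\Pi(b) = F(f_b)F(\hat f_b)$. For $H \geq 1$, take $Z = \{f : F(f) \geq H^{1/2}\}$. Lemma \ref{lem:second moment} gives $\delta \ll 1/H$, whence
\[
  \sum_{b \in \cE_X,\ \Pi(b) \geq H} \Pi(b) \ll H^{-1/16}X^{28}.
\]
Summing over dyadic ranges of $\Pi(b)$, we see that $\Pi(b)^s$ has bounded average for every $s < 17/16$.

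By Proposition \ref{prop:product}$(a)$ and H\"older's inequality, it remains to show that $C^{\#S(b)}$ has bounded average for every constant $C \geq 1$. We use a device of Landreau \cite{Landreau}. Let $X$ be large and $b \in \cE_X$. The product $n$ of the primes whose square divides $\Delta(b)$ is $O(X^{24})$. So $n$ has at most $100$ prime factors exceeding $X^{1/4}$, and its other prime factors can be grouped into at most $100$ blocks, each with product at most $X^{1/2}$. Writing $\omega$ for the number of prime factors, we get $\omega(n) \leq 100 + 100\,\omega(d)$ for some $d \mid n$ with $d \leq X^{1/2}$. Every side of the box $\Ht(b) < X$ is longer than $d^2$, so
\[
  \sum_{b \in \cE_X} C^{\#S(b)}
  \ll \sum_{\substack{d \leq X^{1/2} \\ \text{squarefree}}} C^{100\,\omega(d)}\,\#\{b \in \cE_X : d^2 \mid \Delta(b)\}
  \ll X^{28}\sum_d \frac{C_1^{\omega(d)}}{d^2} \ll X^{28}
\]
for a suitable constant $C_1$.
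\end{proof}

The second application is to discriminants with a large square factor.

\begin{prop}\label{prop:tail}
Let $Z$ be the set of cubics whose discriminant is nonzero and divisible by $p^2$ for some prime $p > X^{1/2}$. Then
\[
  \sum_{\substack{b \in \cE_X \\ f_b \in Z \text{ or } \hat f_b \in Z}} F(f_b)F(\hat f_b) \ll X^{28 - 1/32}.
\]
\end{prop}
\begin{proof}
It suffices to show that $\#(Z \cap \cC_X) \ll X^{24 - 1/2}$ for large $X$. We have $27\disc f = 4I^3 - J^2$, where
\[
  I = c_1^2 - 3c_2, \qquad J = 2c_1^3 - 9c_1c_2 + 27c_3.
\]
There are $O(X^{16})$ cubics with $I = 0$. Fix $c_1$ and $c_2$ with $I \neq 0$; we must show that there are $O(X^{23/2})$ choices for $c_3$.
\begin{itemize}
  \item There are $O(1)$ primes $p > X^{1/2}$ dividing $I$. For these we need $p \mid J$, which leaves $O(X^{23/2})$ choices.
  \item If $p \nmid I$ and $p \leq X^{11}$, then $c_3$ lies in one of at most two classes modulo $p^2$. This leaves $\ll \sum_p (X^{12}p^{-2} + 1) \ll X^{23/2}$ choices.
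  \item If $p > X^{11}$, then $J^2 + mp^2 = 4I^3$ with $0 < |m| \ll X^2$. For each $m$ there are $O(X^\eps)$ solutions $(J,p)$ of size $O(X^{12})$, by the divisor bound in $\QQ(\sqrt{-m})$ (see \cite{Estermann}). This leaves $O(X^{2+\eps})$ choices. \qedhere
\end{itemize}
\end{proof}

\section{Selmer elements and integral orbits}\label{sec:orbits}

We now recall the representation that Laga constructs from the exceptional Lie algebra of type $F_4$. Let $B = \operatorname{Spec}\ZZ[b_2,b_6,b_8,b_{12}]$.

\begin{thm}[{\cite[\S\S2--6]{Laga}}]\label{thm:Laga}
There are a model $G$ over $\ZZ$ of the split group $(\mathrm{Sp}_6 \times \mathrm{SL}_2)/\mu_2$, a faithful representation $V$ of rank $28$, an invariant map $\pi : V \to B$ whose components are homogeneous of degrees $2$, $6$, $8$, $12$, and a positive multiple $N$ of $6$, with the following properties. Write $V_b = \pi^{-1}(b)$ and $\Delta(v) = \Delta(\pi(v))$.
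\begin{enumerate}[$(a)$]
  \item We have $\QQ[V]^G = \QQ[B]$. Over $\ZZ[1/N]$, the map $\pi$ has a section $\kappa$, and the map
  \begin{equation}\label{eq:action}
    G \times B \to V, \qquad (\gamma,b) \mapsto \gamma\kappa(b)
  \end{equation}
  is \'etale. Over the locus $\Delta \neq 0$ in $V_\QQ$, it is a torsor under the stabilizer of $\kappa$, which is the group scheme $P[2]$.
  \item Let $k$ be a field of characteristic $0$, and let $b \in B(k)$ with $\Delta(b) \neq 0$. The resulting map $G(k)\backslash V_b(k) \to H^1(k,P_b[2])$ is injective, and its image contains $P_b(k)/2P_b(k)$. Vectors whose class lies in this subgroup are called \emph{soluble}.
  \item If $p \nmid N$ and $b \in B(\ZZ_p)$ with $\Delta(b) \neq 0$, then every soluble orbit in $V_b(\QQ_p)$ meets $V(\ZZ_p)$.
  \item If moreover $p^2 \nmid \Delta(b)$, then every $v \in V_b(\ZZ_p)$ is soluble, and an element $\gamma \in G(\QQ_p)$ with $\gamma v \in V(\ZZ_p)$ lies in $G(\ZZ_p)$.
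  \item For the measures given by a rational invariant top form on $G$, we have
  \[
    \vol(G(\ZZ)\backslash G(\RR))\prod_p \vol G(\ZZ_p) = 2.
  \]
  There is a constant $c \in \QQ^\times$ such that, for every $p \leq \infty$ and every measurable $\varphi \geq 0$,
  \[
    \int_{V(\QQ_p)}\varphi(v)\,dv = |c|_p\int_{B(\QQ_p)}\frac{1}{\#P_b[2](\QQ_p)}\sum_{v \in G(\QQ_p)\backslash V_b(\QQ_p)}\int_{G(\QQ_p)}\varphi(\gamma v)\,d\gamma\,db.
  \]
\end{enumerate}
\end{thm}

Part $(a)$ has several consequences. First, over a local field, $G$ acts properly on the locus $\Delta \neq 0$. The finitely many orbits in $V_b$, and their solubility, vary in a locally constant way with $b$.

Second, since $G$ is connected and semisimple, each component of a $G$-stable hypersurface is cut out by an invariant polynomial. So the two factors of $\Delta$ remain irreducible and distinct as polynomials on $V$.

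Third, let $U$ be the image of \eqref{eq:action}, an open subscheme of $V$ over $\ZZ[1/N]$. Its complement is $G$-stable and contains no fiber of $\pi$. By the previous remark, the complement has codimension at least $2$ in $V_\QQ$.

We can now prove the uniformity estimate.

\begin{thm}\label{thm:uniformity}
Let $\Omega \subset V(\RR)$ be a bounded set on which $\Delta \neq 0$ and which meets each $G(\ZZ)$-orbit at most once. Then
\[
  \lim_{M \to \infty}\limsup_{X \to \infty} X^{-28}\,\#\{v \in V(\ZZ) \cap X\Omega : p^2 \mid \Delta(v) \text{ for some prime } p > M\} = 0.
\]
\end{thm}
\begin{proof}
Rescaling, we may assume that $\Ht(\pi(v)) < 1$ on $\Omega$. Fix $\eps > 0$. Given $M_0 \geq N$ and $K$, call $v \in V(\ZZ) \cap X\Omega$ \emph{tame} if
\[
  v \in U(\ZZ_p) \text{ for all } p > M_0 \qquad\text{and}\qquad \ord_p\Delta(v) \leq K \text{ for all } p \leq M_0.
\]
By \eqref{eq:Ekedahl}, we can choose $M_0$ and then $K$ so that, for large $X$, at most $\eps X^{28}$ vectors fail to be tame. We claim that for each $b \in \cE_X$,
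\begin{equation}\label{eq:fiber}
  \#\{v \text{ tame} : \pi(v) = b\} \ll_\eps X^{1/64}F(f_b)F(\hat f_b).
\end{equation}

Let $S$ consist of $\infty$ and the primes dividing $N\Delta(b)$, so that $\#S = O(\log X/\log\log X)$. By Theorem \ref{thm:Laga}$(d)$, an integral vector over $b$ is soluble at every $p \notin S$. Since $P_b$ has good reduction at such $p$, the class of the vector lies in $H^1_S(P_b[2])$. By Proposition \ref{prop:product}$(b)$, these vectors fall into at most $64^{\#S}F(f_b)F(\hat f_b)$ rational orbits.

Fix a tame $v$. The tame vectors $\gamma v$ with $\gamma \in G(\QQ)$ are distinguished by the cosets $G(\ZZ)\gamma$, and hence by the collection of cosets $G(\ZZ_p)\gamma$. We bound the number of possible cosets at each $p$.
\begin{itemize}
  \item If $p \notin S$, there is just one, by Theorem \ref{thm:Laga}$(d)$.
  \item If $p > M_0$, there are at most $16$. Indeed, let $O$ be the ring of integers of $\QQ_p^\ur$. Since \eqref{eq:action} is \'etale and surjects onto $U$, both $v$ and $\gamma v$ lie in $G(O)\kappa(b)$. So $\gamma \in G(O)\sigma$ for one of the $16$ geometric points $\sigma$ of the stabilizer of $v$, and $G(O) \cap G(\QQ_p) = G(\ZZ_p)$.
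  \item If $p \leq M_0$, there are $O_\eps(1)$. Here $v$ and $\gamma v$ both lie in the compact subset of $V(\ZZ_p)$ where $\ord_p\Delta \leq K$. By properness, $\gamma$ lies in a fixed compact set.
\end{itemize}
So each rational orbit contains $O_\eps(16^{\#S})$ tame vectors, and \eqref{eq:fiber} follows.

Now suppose that $p^2 \mid \Delta(v)$ with $p > M$, and put $b = \pi(v)$. The vectors for which $p \leq X^{1/2}$ number $\ll \sum_{p > M}X^{28}p^{-2} \ll X^{28}/M$. Those for which $p$ divides both $\disc f_b$ and $\disc\hat f_b$ number $O(X^{28}/M + X^{27})$, by \eqref{eq:Ekedahl}. In the remaining case, $p > X^{1/2}$ and $p^2$ divides one of the two discriminants. By \eqref{eq:fiber} and Proposition \ref{prop:tail}, there are $O_\eps(X^{28 - 1/64})$ tame vectors of this kind. Thus the limit in the theorem is at most $\eps$.
\end{proof}

\section{Finishing the proof of Theorem \ref{thm:main}}\label{sec:finish}

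Following Laga, let $\Sel_2^\natural P_b$ be the set of elements of $\Sel_2 P_b$ with nonzero image in $\Sel_{\hat\rho}P_b^\vee$. By \eqref{eq:Selmer seq}, its complement is a quotient of $\Sel_\rho P_b$, and is isomorphic to $\Sel_\rho P_b$ unless $f_b$ is reducible. The reducible $f_b$ occur with density zero, so by Theorem \ref{thm:moments} they do not affect the average. Thus the complement has average size $3$. In view of the upper bound in \eqref{eq:Laga}, it remains to prove that
\begin{equation}\label{eq:goal}
  \liminf_{X \to \infty} X^{-28}\sum_{b \in \cE_X}\#\Sel_2^\natural P_b \geq 32.
\end{equation}
We use the weights introduced in \cite{BS}.

Fix a large integer $K$. For $p \mid N$, let $W_p$ be the compact set of $b \in B(\ZZ_p)$ with $\ord_p\Delta(b) \leq K$; for $p \nmid N$, let $W_p = B(\ZZ_p)$. When $p \mid N$, local constancy shows that the orbits over $W_p$ have representatives in a bounded subset of $V(\QQ_p)$. Together with Theorem \ref{thm:Laga}$(c)$, this gives a power $R$ of $N$ such that, for every $p$, each soluble orbit with invariants in $R \cdot W_p$ meets $V(\ZZ_p)$. For $v \in V(\ZZ_p)$, put
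\[
  w_p(v) = \frac{1}{\#\{\gamma \in G(\ZZ_p)\backslash G(\QQ_p) : \gamma v \in V(\ZZ_p)\}}
\]
if $\Delta(v) \neq 0$, $v$ is soluble, and $\pi(v) \in R \cdot W_p$; put $w_p(v) = 0$ otherwise. This function takes values in $[0,1]$ and is locally constant where $\Delta \neq 0$. It equals $1$ if $p \nmid N$ and $p^2 \nmid \Delta(v)$. Let $\cD \subset V(\RR)$ be the open set of soluble vectors with $\Delta(v) \neq 0$ and $\Ht(\pi(v)) < R$.

At every place $p$, an abelian surface satisfies
\[
  \frac{\#\bigl(P_b(\QQ_p)/2P_b(\QQ_p)\bigr)}{\#P_b[2](\QQ_p)} = |2|_p^{-2}.
\]
So Theorem \ref{thm:Laga}$(e)$ gives
\begin{align*}
  \int_{V(\ZZ_p)} w_p &= |c|_p\,|2|_p^{-2}\,|R|_p^{28}\vol(W_p)\vol G(\ZZ_p), \\
  \vol(G(\ZZ)\backslash\cD) &= |c|\,2^{-2}\,R^{28}\cdot 16\vol(G(\ZZ)\backslash G(\RR)).
\end{align*}
By the product formula,
\begin{equation}\label{eq:mass}
  \vol(G(\ZZ)\backslash\cD)\prod_p\int_{V(\ZZ_p)} w_p = 32\prod_{p \mid N}\vol(W_p).
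\end{equation}

The group $G(\ZZ)$ acts on $\cD$ properly discontinuously, and freely outside a closed set of measure zero. Hence, given $\eps > 0$, there is a finite union of bounded boxes $\Omega \subset \cD$ which meets each orbit at most once and has volume at least $(1 - \eps)\vol(G(\ZZ)\backslash\cD)$. For $M \geq N$, put
\[
  \Sigma_M(X) = \sum_{\substack{v \in V(\ZZ) \cap X\Omega \\ p^2 \nmid \Delta(v) \text{ for all } p > M}}\ \prod_p w_p(v).
\]
In each term, the factors with $p > M$ equal $1$. The sum of $\prod_{p \leq M}w_p(v)$ over all of $V(\ZZ) \cap X\Omega$ is asymptotic to $X^{28}\vol(\Omega)\prod_{p \leq M}\int w_p$. By Theorem \ref{thm:uniformity}, therefore, we have for large $M$
\begin{equation}\label{eq:sieved}
  \liminf_{X \to \infty}X^{-28}\,\Sigma_M(X) \geq \vol(\Omega)\prod_p\int_{V(\ZZ_p)} w_p - \eps.
\end{equation}

If a vector $v$ contributes to $\Sigma_M(X)$, then it is soluble at every place, and $\pi(v) = R \cdot b$ for some $b \in \cE_X$. So it determines an element of $\Sel_2 P_{R\cdot b} \cong \Sel_2 P_b$. Each such element receives total weight at most $1$, because the rational orbit of $v$ contains at most $\prod_p w_p(v)^{-1}$ integral orbits.

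The element fails to lie in $\Sel_2^\natural P_b$ only if $v$ lifts to a rational point of the quotient of the torsor \eqref{eq:action} by $P[\rho]$. That quotient is an irreducible cover of degree $4$ of the locus $\Delta \neq 0$. By the quantitative form of Hilbert's irreducibility theorem \cite[\S13.1]{Serre}, only $o(X^{28})$ vectors lift to it. Combining this with \eqref{eq:mass} and \eqref{eq:sieved}, we obtain
\begin{equation}\label{eq:final}
  \liminf_{X \to \infty}X^{-28}\sum_{\substack{b \in \cE_X \\ p^2 \nmid \Delta(b) \text{ for all } p > M}}\#\Sel_2^\natural P_b
  \ \geq\ 32(1 - \eps)\prod_{p \mid N}\vol(W_p) - \eps.
\end{equation}
Dropping the condition on $\Delta(b)$ and letting $\eps \to 0$ and $K \to \infty$ proves \eqref{eq:goal}. \qed

\section{Tate--Shafarevich groups}\label{sec:Sha}

Write $\sigma(b) = \#\Sel_\rho P_b$ and $\hat\sigma(b) = \#\Sel_{\hat\rho}P_b^\vee$. Because $5 = 3 + 3 - 1$, the quantity
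\begin{equation}\label{eq:zero mean}
  \#\Sel_2 P_b - \sigma(b) - \hat\sigma(b) + 1
\end{equation}
has average $0$. If $f_b$ is irreducible and the last map in \eqref{eq:Selmer seq} is onto, then \eqref{eq:zero mean} equals $(\sigma(b) - 1)(\hat\sigma(b) - 1)$, which is never negative. So we will find many failures of surjectivity once we know that both Selmer groups are often nonzero at the same time. For this we use the twisting method of Mazur and Rubin \cite{MR} and the quadratic forms of Poonen and Rains \cite{PR}, combined as in \cite{KMR}.

\begin{lem}\label{lem:both}
The set of $b \in \cE$ with $\sigma(b) > 1$ and $\hat\sigma(b) > 1$ has positive lower density.
\end{lem}
\begin{proof}
By \eqref{eq:final}, Theorem \ref{thm:moments}, and H\"older's inequality, there is an $M \geq 3$ such that the $b$ satisfying
\begin{equation}\label{eq:start}
  \hat\sigma(b) > 1, \qquad p^2 \nmid \Delta(b) \text{ for all } p > M, \qquad \hat f_b \text{ is irreducible}
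\end{equation}
have positive lower density. Call a prime $q > M$ \emph{suitable} for $b$ if
\begin{itemize}
  \item $q \equiv 1 \pmod{8\prod_{p \leq M}p}$ and $q \nmid \Delta(b)$;
  \item modulo $q$, the cubic $f_b$ has no root and $\hat f_b$ has exactly one.
\end{itemize}
The two generic cubics have joint geometric Galois group $S_3 \times S_3$, since their discriminants are distinct irreducible polynomials. By the Chebotarev theorem over finite fields, a large prime $q$ in the stated progression is suitable for a proportion $1/6 + o(1)$ of all $b$. These conditions are independent for different $q$. So there is a finite set $Q$ of primes such that a set of $b$ of positive lower density satisfies \eqref{eq:start} and has a suitable $q \in Q$.

For such $b$ and $q$, put $b' = (qb_2, q^3b_6, q^4b_8, q^6b_{12})$, which has height $q^{1/2}\Ht(b)$. It suffices to show that one of $b$ and $b'$ has the property in the lemma.

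The curve $C_{b'}$ is the twist of $C_b$ over $\QQ(\sqrt q)$ by $y \mapsto -y$, which acts on $P_b$ as $-1$. Thus $P_{b'}$ is the quadratic twist of $P_b$ by $q$, and the modules in \eqref{eq:torsion} are the same for $b$ and $b'$. The local conditions for $\rho$ and $\hat\rho$ also agree away from $q$. At $\infty$ and at $p \leq M$ this is because $q$ is a local square, and at the other primes it follows from Lemma \ref{lem:unramified}. At $q$ itself, $H^1(\QQ_q, P_b^\vee[\hat\rho]) = 0$. Hence $\hat\sigma(b') = \hat\sigma(b) > 1$.

Suppose now that $\sigma(b) = 1$; we must show that $\sigma(b') > 1$. The group $H = H^1(\QQ_q,P_b[\rho])$ has order $4$. Let $\Gamma \subseteq H$ be the image of the global classes that satisfy the local conditions away from $q$. By Poitou--Tate duality, $\Gamma$ is its own annihilator, so it is a line. Since $\sigma(b) = 1$, it differs from the unramified line $H_\ur$, which is the local condition for $b$.

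The local condition $H'$ for $b'$ is also a line, and it too differs from $H_\ur$. To see this, note that $P_{b'}^\vee[2]$ is an extension of $P_b[\rho]$ by $P_b^\vee[\hat\rho]$, and that the latter has trivial $H^0$ and $H^1$ over $\QQ_q$. So $P_{b'}^\vee[2]$ has a $\QQ_q$-point $z$ outside $P_b^\vee[\hat\rho] = \rho(P_b[2])$. Every preimage of $z$ under $\rho$ has order $4$, and is therefore moved by inertia, which acts on $P_{b'}[4]$ through $-1$. Thus the class of $z$ is ramified.

The point at infinity on $C_b$ is a hyperflex, so twice this point is a rational theta characteristic, and $\rho$ comes from a symmetric line bundle over $\QQ$. By \cite[\S4]{PR}, the theta group of this bundle defines a quadratic form on each $H^1(\QQ_p,P_b[\rho])$, whose bilinear form is the Tate pairing. These forms vanish on the local conditions, and their values on a global class sum to zero.

The forms are the same for $b$ and $b'$. Indeed, $-1$ acts on the theta group by an automorphism that is trivial on $\mathbb{G}_m$ and on $P_b[\rho]$. Such an automorphism is given by a Galois-invariant character of $P_b[\rho]$, which is trivial because $\hat f_b$ is irreducible.

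So $H_\ur$, $H'$, and $\Gamma$ are all isotropic lines in $H$. As the Tate pairing is nonzero, at most two of the three lines in $H$ are isotropic. Therefore $\Gamma = H'$, and $\sigma(b') > 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sha}]
By Lemma \ref{lem:both}, the lower average of $(\sigma(b) - 1)(\hat\sigma(b) - 1)$ is positive. Subtracting \eqref{eq:zero mean}, we find that the same holds for
\[
  \sigma(b)\hat\sigma(b) - \#\Sel_2 P_b.
\]
This quantity lies between $0$ and $\sigma(b)\hat\sigma(b)$. By Theorem \ref{thm:moments} and H\"older's inequality, it is nonzero on a set of positive lower density. Discard the $b$ with $f_b$ reducible. For each remaining $b$, \eqref{eq:Selmer seq} shows that some $\xi \in \Sel_{\hat\rho}P_b^\vee$ does not lift to $\Sel_2 P_b$.

The image of $\xi$ in $\Sha(P_b^\vee)$ does not lie in $\rho\Sha(P_b)$. For if it were $\rho\eta$, then $2\eta = 0$, so $\eta$ would come from $\Sel_2 P_b$. Then $\xi$ would differ from a liftable element by the class of a point of $P_b(\QQ)$, and such classes also lift.

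Since $2\Sha(P_b^\vee) \subseteq \rho\Sha(P_b)$, the group $\Sha(P_b^\vee)[2^\infty]$ is not divisible. The Cassels--Tate pairing between $\Sha(P_b)$ and $\S(P_b^\vee)$ is nondegenerate modulo divisible elements \cite[Theorem I.6.13]{Milne}, so $\Sha(P_b)[2] \neq 0$.
\end{proof}

\end{document}
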